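\documentclass[10pt]{article}
\usepackage{times,fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\newcommand{\opt}{\mathit{OPT}}
\newcommand{\dmax}{d_{\max}}
\newcommand{\dmin}{d_{\min}}
\newcommand{\eps}{\epsilon}
\newcommand{\rsc}{\textsc{RSC}}
\newcommand{\newpar}[1]{\medskip\noindent{\bf #1}}

\title{Restricted Strip Covering Below Ratio Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $n$ sensors can watch a fixed interval of a fence for one unbroken
period of given length. In what order should they be switched on to keep
the whole fence under watch for as long as possible? This is the
\textsc{Restricted Strip Cover} problem. Buchsbaum, Efrat, Jain,
Venkatasubramanian, and Yi introduced it and gave an
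$O(\log\log n)$-approximation. Later work lowered the ratio to 5 and then
to 4.

We give a deterministic $O(n^2)$-time algorithm with ratio
$3/2+\sqrt2<2.915$. The guarantee holds against the load $L$, the least
total duration available at any point. We also show how to cover the fence
for time $L-O(L^{4/5}\dmax^{1/5})$, where $\dmax$ is the longest duration.
Thus the ratio tends to 1 as $\dmax/L\to0$, however many sensors there are.
This gives a PTAS when all durations are within a factor
$O(\log n/\log\log n)$ of each other. Both algorithms rest on one lemma:
weighted intervals can be shortened and split into $k$ laminar families so
that the load at each point drops by a factor of at most
$(1+1/\sqrt k)^2$.
\end{abstract}

\section{Introduction}

A region that is covered many times over by battery-powered sensors can be
monitored for longer if the sensors take turns. When the region is a line
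and the batteries are identical, a greedy schedule is optimal. When the
batteries differ, neighboring sensors expire at different moments, and a
sensor switched on to close one gap may spend much of its life duplicating
the work of others. This paper is about limiting that waste.

\newpar{Definitions.}
We follow the notation of Buchsbaum et al.~\cite{BEJVY}. A set $\mathcal S$
of $n$ sensors is given, together with an interval $U$. Sensor $s$ has a
\emph{range} $R(s)=[\ell(s),r(s))\subseteq U$ and a positive integer
\emph{duration} $d(s)$. It is \emph{live} at the points of its range. For a
set $Y$ of sensors, let $d(Y)=\sum_{s\in Y}d(s)$. The extreme durations are
$\dmin$ and $\dmax$.

\begin{problem}[\textsc{Restricted Strip Cover}, or \rsc]
Give start times $t(s)\ge0$ to some of the sensors, making $s$
\emph{active} during $[t(s),t(s)+d(s))$. Maximize the \emph{duration} of
the schedule, which is the largest $T$ such that at each time in $[0,T)$,
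each point of $U$ lies in the range of an active sensor.
\end{problem}

The \emph{load} $L(x)$ of a point is the total duration of the sensors live
there, and $L=\min_xL(x)$. The optimal duration satisfies $\opt\le L$.

\newpar{Our results.}
The main result is a $(3/2+\sqrt2)$-approximation for arbitrary instances
(Theorem~\ref{thm:main}). The second is a $(1+\eps)$-approximation whenever
$L\ge c\,\dmax/\eps^5$, for an absolute constant $c$
(Theorem~\ref{thm:short}). Both are measured against $L$.
Table~\ref{tab} compares them with earlier bounds. We do not settle whether
\rsc\ has a PTAS in general, a question raised in~\cite{BEJVY}. We obtain
one when the durations are not too spread out (Corollary~\ref{cor:ptas}).

\begin{table}[h]
\centering
\caption{Earlier and new bounds for \rsc.}\label{tab}
\smallskip
\begin{tabular}{l|c|c}
 & Earlier & This paper\\ \hline\hline
Ratio for all instances & $O(\log\log n)$ \cite{BEJVY}, 5 \cite{GV},
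  4 \cite{BW} & $3/2+\sqrt2<2.915$\\ \hline
Load sufficient for ratio $1+\eps$ & $O(\dmax\log n/\eps^5)$ \cite{BEJVY}
  & $O(\dmax/\eps^5)$\\ \hline
Condition for a PTAS & $L/\dmin=O(\log n/\log\log n)$ \cite{BEJVY}
  & $\dmax/\dmin=O(\log n/\log\log n)$
\end{tabular}
\end{table}

Section~\ref{sec:rsc} proves the lemma on laminar families and applies it
to two families, one scheduled from each end of the time axis.
Section~\ref{sec:short} applies it to many families.

\newpar{Related Work.}
Buchsbaum et al.~\cite{BEJVY} proved that \rsc\ is NP-hard even with
durations in $\{1,2\}$, and they gave an instance with $L/\opt=4/3$. The
conference version of their paper improves the ratio to
$O(\log\log\log n)$. Gibson and Varadarajan~\cite{GV} obtained the first
constant, 5, with a greedy rule that always repairs the earliest gap.
Barbosa and Wakabayashi~\cite{BW} showed that the ratio of that algorithm
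is exactly 4. We know of no better bound for general instances.

The packing counterpart of \rsc\ is \textsc{Dynamic Storage Allocation}.
For that problem, Gergov~\cite{Ger} gave a 3-approximation against the
load, and Buchsbaum, Karloff, Kenyon, Reingold, and Thorup~\cite{BKKRT}
proved that the optimum approaches the load when all jobs are small.
Theorem~\ref{thm:short} is the covering analogue of the latter result.

Two of our ideas have clear precedents. Our sweep gives up sensors only in
exchange for a fixed multiple of their weight. This device is familiar from
online interval scheduling~\cite{Woe} and streaming matching~\cite{McG};
here the exchange must pay off at every future point simultaneously. Also,
bundling short sensors into units of equal duration is the idea behind
boxing~\cite{BKKRT} and grouping~\cite{BEJVY}.

\section{Restricted Strip Cover}\label{sec:rsc}

Only the order of the endpoints matters, so we take $U=\{0,\dots,m-1\}$
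with $m\le2n$, and we regard ranges as sets of consecutive integers. We
assume $L>0$. Our constructions may produce negative start times. Raising
these to 0 loses no coverage at nonnegative times, and we do so without
further comment.

\subsection{Uniform-Duration and Laminar Sensors}

We begin with two cases in which nothing is wasted. The first is the greedy
algorithm of~\cite[Section 2.1]{BEJVY}.

\begin{lemma}\label{lem:unit}
If every point lies in at least $N$ members of a family of intervals, then
$N$ disjoint subfamilies, each covering all points, can be found in
polynomial time.
\end{lemma}
\begin{proof}
Scan the points from left to right. Whenever a subfamily fails to cover the
current point $x$, give it an unused interval containing $x$. A subfamily
receives an interval only after its earlier ones have ended, so each of the
other $N-1$ subfamilies has at most one member containing $x$. Hence an
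unused interval exists.
\end{proof}

To \emph{trim} a sensor is to choose a nonempty interval
$R'(s)\subseteq R(s)$ and rely on the sensor only there. A family $F$ of
trimmed sensors is \emph{laminar} if any two trimmed ranges are nested or
disjoint. Its \emph{height} at $x$ is $d(\{s\in F:x\in R'(s)\})$.

\begin{lemma}\label{lem:laminar}
A laminar family with height function $h$ can be scheduled so that, for
every $x$, the active periods of the sensors with $x\in R'(s)$ partition
$[0,h(x))$.
\end{lemma}
\begin{proof}
List the sensors by nonincreasing $|R'(s)|$. Let $t(s)$ be the total
duration of the earlier sensors whose trimmed ranges contain $R'(s)$. If
$x\in R'(s)$, then by laminarity these are exactly the earlier sensors
whose trimmed ranges contain $x$.
\end{proof}

\subsection{Trimming to Laminar Families}

\begin{lemma}\label{lem:trim}
For every integer $k\ge1$, we can find in $O(kn^2)$ time disjoint laminar
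families $F_1,\dots,F_k$ of trimmed sensors whose heights satisfy
\[
 h_1(z)+\dots+h_k(z)\ \ge\ \frac{L(z)}{(1+1/\sqrt k)^2}
 \qquad\text{for every } z\in U.
\]
\end{lemma}

\newpar{The Algorithm.}
Let $\kappa=1+\sqrt k$. We keep a \emph{pool} $P$ and $k$ stacks
$A_1,\dots,A_k$, all initially empty. In each stack, $r(\cdot)$ will be
nonincreasing from bottom to top. For an integer $\theta$, let
\[
 Q(\theta)=\{s\in P:r(s)\le\theta\},\qquad
 B_i(\theta)=\{s\in A_i:r(s)<\theta\}.
\]
Call $\theta$ \emph{admissible for stack $i$} if $\theta=r(s)$ for some
$s\in P$ and
\[
 d(Q(\theta))\ge\kappa\,d(B_i(\theta)).
\]
For $x=0,1,\dots,m-1$, \emph{round $x$} consists of the following steps.
\begin{enumerate}
\item[(1)] Remove the sensors with $r(s)=x$ from the pool and the stacks.
Put the sensors with $\ell(s)=x$ into the pool.
\item[(2)] While some stack has an admissible value, choose such a stack
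$i$ and its \emph{least} admissible value $\theta$, and make an
\emph{exchange}: pop $B_i(\theta)$ and \emph{discard} it permanently, then
move $Q(\theta)$ from the pool onto stack $i$ in nonincreasing order of
$r(\cdot)$.
\end{enumerate}
Let $R'(s)$ be the set of $x$ such that $s$ is on a stack at the end of
round $x$. Let $F_i$ consist of the sensors pushed onto stack $i$ for which
this set is nonempty.

\begin{proof}[Proof of Lemma~\ref{lem:trim}]
After $B_i(\theta)$ is popped, every sensor left on stack $i$ has
$r(s)\ge\theta$. Exchanges therefore preserve the order of the stacks, and
both steps remove only a top segment of a stack. A sensor is pushed at most
once, so $R'(s)$ is an interval, and it lies in $R(s)$ by Step~(1). If $s$
is below $s'$ on a stack at the end of some round, then $s$ was pushed
earlier and leaves no earlier, so $R'(s')\subseteq R'(s)$. Thus each $F_i$
is laminar. There are at most $n$ exchanges, since each takes a sensor from
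the pool. With the pool kept sorted, a search for an admissible value takes
$O(kn)$ time. This gives the running time.

Fix $z\in U$, and write $Y^{>z}=\{s\in Y:r(s)>z\}$. We claim that every
exchange, with $Q=Q(\theta)$ and $B=B_i(\theta)$, satisfies
\begin{equation}\label{eq:exchange}
 d(Q^{>z})\ \ge\ \kappa\,d(B^{>z}).
\end{equation}
If $z\ge\theta$, both sides are 0. Suppose $z<\theta$, and let
$Q'=Q\setminus Q^{>z}$ and $B'=B\setminus B^{>z}$. As
$d(Q)\ge\kappa\,d(B)$, it is enough to show that $d(Q')\le\kappa\,d(B')$.
This is clear if $Q'$ is empty. Otherwise, let $\theta'$ be the largest
$r(s)$ in $Q'$. Then $\theta'\le z<\theta$, so $Q(\theta')=Q'$ and
$B_i(\theta')\subseteq B'$. By the choice of $\theta$, the value $\theta'$
is not admissible for stack $i$. Hence
$d(Q')<\kappa\,d(B_i(\theta'))\le\kappa\,d(B')$, which proves
\eqref{eq:exchange}.

Now follow the algorithm to the end of round $z$. Among the sensors with
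$r(s)>z$, let $a$ be the total duration currently on the stacks, and let
$w$ be the total duration discarded so far. Step~(1) changes neither
quantity. An exchange increases $w$ by $d(B^{>z})$. It increases $a$ by
$d(Q^{>z})-d(B^{>z})$, which is at least $(\kappa-1)\,d(B^{>z})$ by
\eqref{eq:exchange}. Therefore $w\le a/(\kappa-1)$ throughout.

At the end of round $z$, we have $d(A_i)=h_i(z)$ and $a=\sum_ih_i(z)$. If
the pool is nonempty, its largest right endpoint is admissible for no
stack. So $d(P)\le\kappa\,h_i(z)$ for every $i$, and hence
$d(P)\le\kappa a/k$. Every sensor live at $z$ is on a stack, has been
discarded, or is in the pool. Thus
\[
 L(z)=a+w+d(P)\le\Bigl(1+\frac1{\kappa-1}+\frac\kappa k\Bigr)a
 =\Bigl(1+\frac1{\sqrt k}\Bigr)^2a.\qedhere
\]
\end{proof}

\subsection{A $(3/2+\sqrt2)$-Approximation for Arbitrary $L$}

The individual heights in Lemma~\ref{lem:trim} may vary wildly from point
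to point. With two families this does no harm, because they can grow toward
each other from the two ends of the schedule.

\begin{theorem}\label{thm:main}
Every instance of \rsc\ has a schedule of duration at least
$L/(3/2+\sqrt2)$, and one can be computed in $O(n^2)$ time.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:trim} with $k=2$, and let $T=\min_x(h_1(x)+h_2(x))$.
Since $(1+1/\sqrt2)^2=3/2+\sqrt2$, we have $T\ge L/(3/2+\sqrt2)$. Schedule
each family by Lemma~\ref{lem:laminar}. Then reflect the schedule of $F_2$,
replacing each of its start times $t(s)$ with $T-t(s)-d(s)$. A point $x$ is
now covered by $F_1$ during $[0,h_1(x))$ and by $F_2$ during
$[T-h_2(x),T)$. Together these periods contain $[0,T)$.
\end{proof}

\section{Short Sensors}\label{sec:short}

As $k$ grows, Lemma~\ref{lem:trim} retains almost all of the load, but we
can no longer give each family its own end of the schedule. Instead, we cut
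the families into \emph{pages} of equal duration and arrange the pages by
Lemma~\ref{lem:unit}. At any point, only the top page of each family can be
incomplete. The resulting gaps are repaired with sensors that were set
aside in advance.

\subsection{Setting Reserves Aside}

Gaps occur at different times in different places, so one sensor cannot be
expected to repair several of them. We therefore divide $U$ into blocks and
give each block a reserve of its own. A sensor \emph{spans} a block if its
range contains the block.

\begin{lemma}\label{lem:reserve}
Let $q\ge4$ be an integer, and suppose that $\dmax\le\rho\le L/(56q^2)$. In
polynomial time we can partition $U$ into intervals $X_1,X_2,\dots$, called
\emph{blocks}, and find disjoint sets of sensors $M,Z_1,Z_2,\dots$ such
that for every $j$:
\begin{enumerate}
\item[(i)] $Z_j$ has load at least $\rho$ at every point of $X_j$;
\item[(ii)] the sensors of $M$ that span $X_j$ have total duration at least
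$(1-4/q)L$.
\end{enumerate}
\end{lemma}
\begin{proof}
First delete sensors one at a time, for as long as this can be done while
keeping every load at least $L$. Each remaining sensor is then live at a
\emph{tight} point, meaning one of load less than $L+\dmax$. A sensor live
at $x$ must be live at the nearest tight point $\le x$ or at the nearest
tight point $\ge x$. Hence all loads are now at most $2(L+\dmax)\le3L$.

Let $\gamma=L/q$, so that $14q\rho\le\gamma/4$. Put $x_1=0$. While $x_j<m$,
let $x_{j+1}$ be the least integer $x>x_j$ such that the sensors live at
both $x_j$ and $x$ have total duration less than $L-3\gamma$. Such an
integer exists because no sensor is live at $m$. Let $X_j=[x_j,x_{j+1})$.
By the minimality of $x_{j+1}$, the sensors spanning $X_j$ have total
duration at least $L-3\gamma$.

Call a sensor whose range meets $X_j$
\begin{itemize}
\item \emph{left} for $j$ if it is live at $x_j$ but not at $x_{j+1}$;
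\item \emph{right} for $j$ if it is live at $x_{j+1}$ but not at $x_j$;
\item \emph{inner} for $j$ if it is live at neither point.
\end{itemize}
At each point of $X_j$, these three kinds together have load greater than
$3\gamma$, so one kind has load at least $\gamma$. A sensor is left for at
most one block and right for at most one block. An inner sensor meets only
one block and spans none.

\emph{Choosing left sensors.} Consider each $j$ whose left sensors have
load at least $\gamma$ somewhere in $X_j$, and let $u_j$ be the last such
point. Let $E_j$ be the set of sensors that are left for $j$ and live at
$u_j$. Form $E'_j\subseteq E_j$ by taking sensors in nonincreasing order of
$\ell(\cdot)$ until their total duration reaches $\rho$. Then
$d(E'_j)\le2\rho$ and $d(E_j\setminus E'_j)\ge\gamma/2$. For all other $j$,
let $E'_j=\emptyset$.

We bound the load of $E'=\bigcup_jE'_j$ at a point $z$. If a member of
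$E'_j$ is live at $z$, then $z\in X_j$ or $z<x_j$. In the second case,
every member of $E_j\setminus E'_j$ is live at $z$ as well, because it
starts no later and is live at $x_j$. The sets $E_j$ are disjoint and the
load at $z$ is at most $3L$, so the second case occurs for at most
$3L/(\gamma/2)=6q$ values of $j$. The load of $E'$ at $z$ is therefore at
most $2\rho(6q+1)\le14q\rho\le\gamma/4$.

\emph{Choosing right sensors.} Consider each $j$ whose right sensors have
load at least $\gamma$ somewhere in $X_j$, and let $v_j$ be the first such
point. Let $G_j$ be the set of sensors that are right for $j$, live at
$v_j$, and not in $E'$. By the preceding bound, $d(G_j)\ge3\gamma/4$. Form
$G'_j\subseteq G_j$ by taking sensors in nondecreasing order of $r(\cdot)$
until their total duration reaches $\rho$. Again $d(G'_j)\le2\rho$ and
$d(G_j\setminus G'_j)\ge\gamma/2$. For all other $j$, let $G'_j=\emptyset$.
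If a member of $G'_j$ is live at $z\notin X_j$, then $z\ge x_{j+1}$, and
all of $G_j\setminus G'_j$ is live at $z$. The same count shows that
$G'=\bigcup_jG'_j$ has load at most $\gamma/4$ everywhere.

Let $Z_j$ consist of $E'_j$, $G'_j$, and the sensors that are inner for
$j$. These sets are pairwise disjoint. Let $M$ contain all remaining
sensors. To check (i), take $x\in X_j$. If the left sensors have load at
least $\gamma$ at $x$, then $x\le u_j$, and all of $E'_j$ is live at $x$.
If the right sensors do, then $x\ge v_j$, and all of $G'_j$ is live at $x$.
Otherwise the inner sensors have load at least $\gamma\ge\rho$ at $x$. For
(ii), a sensor that spans $X_j$ and is missing from $M$ lies in
$E'\cup G'$. So the spanning sensors in $M$ have total duration at least
$L-3\gamma-\gamma/2\ge(1-4/q)L$.
\end{proof}

\subsection{Approximation via Paging}

\begin{theorem}\label{thm:short}
Let $q\ge8$ be an integer. If $L\ge168\,q^5\dmax$, then a schedule of
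duration at least $(1-7/q)L$ can be computed in time polynomial in $n$.
\end{theorem}
\begin{proof}
Set
\[
 k=q^2,\qquad H=q\,\dmax,\qquad D=H-\dmax,\qquad \rho=3kH.
\]
The hypothesis gives $\rho\le L/(56q^2)$. It also gives $k\le n$, since
$L\le n\,\dmax$. For each integer $p\ge0$, define the \emph{window}
$W_p=[pH,pH+D)$. Consecutive windows are $\dmax$ apart, so the active
period of a sensor meets at most one window.

\emph{Step 1: families.} Apply Lemma~\ref{lem:reserve}. Form an instance
whose points are the blocks, in which each sensor of $M$ is live at the
blocks it spans. Apply Lemma~\ref{lem:trim} to this instance. We obtain $k$
laminar families such that, for every block $X$,
\[
 \sum_{i=1}^kh_i(X)\ \ge\ L':=\frac{1-4/q}{(1+1/q)^2}\,L.
\]
Schedule each family separately by Lemma~\ref{lem:laminar}.

\emph{Step 2: pages.} A \emph{page} is a triple $(i,p,I)$, where $I$ is a
maximal run of consecutive blocks on which $h_i>pH$. We say that it
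\emph{lies over} the blocks of $I$. If $s\in F_i$ is active at some time in
$W_p$, then $h_i\ge t(s)+d(s)>pH$ throughout $R'(s)$. Hence $R'(s)$ is
contained in exactly one such run $I$, and we assign $s$ to the page
$(i,p,I)$. No sensor is assigned to two pages. Every page receives a sensor
that is active at time $pH$, so there are at most $n$ pages.

Call $(i,p,I)$ \emph{full} at a block $X\in I$ if $h_i(X)\ge pH+D$. In that
case, by Lemma~\ref{lem:laminar}, its sensors cover $X$ throughout $W_p$.
Exactly $\lceil h_i(X)/H\rceil$ pages of family $i$ lie over $X$, and all
of them are full at $X$ except possibly the one with the largest $p$. So at
least $N=\lceil L'/H\rceil$ pages lie over each block, and at most $k$ of
the pages over a block fail to be full there.

\emph{Step 3: rows.} Apply Lemma~\ref{lem:unit} to the runs of the pages.
This gives disjoint sets of pages, called \emph{rows} and numbered
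$0,\dots,N-1$, each of which has a page over every block. For each page
$(i,p,I)$ in row $y$, add $yD-pH$ to the start times of its sensors. The
page now covers every block at which it is full throughout $[yD,(y+1)D)$.
Since the rows are disjoint, each block is left uncovered in at most $k$ of
these $N$ time periods.

\emph{Step 4: repairs.} Fix a block $X_j$. By Lemma~\ref{lem:reserve}(i)
and Theorem~\ref{thm:main}, the reserve $Z_j$ can be scheduled to cover
$X_j$ for time at least $\rho/3=kH$. For $p=0,\dots,k-1$, the sensors whose
active periods meet $W_p$ in this schedule cover $X_j$ throughout $W_p$.
These $k$ sets of sensors are disjoint. Translate one of them in time onto
each period that Step~3 left uncovered at $X_j$. The reserves are disjoint
from one another and from $M$, so no sensor receives two start times.

The final schedule covers $U$ for time at least
\[
 ND\ \ge\ \Bigl(1-\frac1q\Bigr)L'
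 \ \ge\ \Bigl(1-\frac1q\Bigr)^3\Bigl(1-\frac4q\Bigr)L
 \ \ge\ \Bigl(1-\frac7q\Bigr)L.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:additive}
A schedule of duration $L-O(L^{4/5}\dmax^{1/5})$ can be computed in
polynomial time.
\end{corollary}
\begin{proof}
Take $q=\lfloor(L/(168\,\dmax))^{1/5}\rfloor$. If $q<8$, the bound is
trivial.
\end{proof}

\newpar{Remark.}
Buchsbaum et al.~\cite{BEJVY} show that the $\log n$ in their grouping
lemma is unavoidable. There is no conflict, because that lemma preserves
the load of every point using complete groups only. We allow incomplete
pages and preserve only the minimum load.

\medskip
For small loads we use the dynamic program of~\cite[Theorem 2.1]{BEJVY},
which solves any instance with integer durations and load $L$ exactly in
time $n\cdot L^{O(L)}$.

\begin{corollary}\label{cor:ptas}
Let $\Delta=\dmax/\dmin$ and $0<\eps\le1/2$. A schedule of duration at
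least $(1-\eps)\opt$ can be computed in time
$n^{O(1)}+n\,(\Delta/\eps)^{O(\Delta/\eps^6)}$. In particular, \rsc\ has a
PTAS on instances with $\Delta=O(\log n/\log\log n)$.
\end{corollary}
\begin{proof}
Let $q=\lceil7/\eps\rceil$. If $L\ge168\,q^5\dmax$, use
Theorem~\ref{thm:short}. Otherwise, round every duration down to a multiple
of $\eps\dmin$. Each sensor keeps at least a $1-\eps$ fraction of its
duration, so an optimal schedule remains valid after the time axis is
scaled by $1-\eps$. In units of $\eps\dmin$, the rounded instance has
integer durations and load $O(\Delta/\eps^6)$. Solve it exactly.
\end{proof}

This class includes the NP-hard instances with durations in $\{1,2\}$.

\section{Conclusions and Open Problems}

The supremum of $L/\opt$ is now known to lie between $4/3$ and
$3/2+\sqrt2$. By Corollary~\ref{cor:additive}, any ratio bounded away from
1 requires a sensor whose duration is a constant fraction of the load. We
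do not know the exact supremum, nor the best exponent in that corollary.

The main open question is still whether \rsc\ has a PTAS for all instances.
It is natural to place the longest-lasting sensors by dynamic programming
and to fill the remaining space with pages. The difficulty lies with
sensors of intermediate duration, which are too short to be placed by the
dynamic program and too long for the gaps to be paged. A threshold that
makes such sensors negligible at one point of $U$ need not do so at
another.

\end{document}
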